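\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\numberwithin{equation}{section}

\title{Strong solutions of infinite Brownian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

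\begin{abstract}
Shkolnikov constructed infinite Brownian particle systems with hierarchical, skew-symmetric interactions as the unique Markovian weak solutions with prescribed one-dimensional distributions, assuming that the spacings have finite second moment and Fisher information. We prove that these solutions are strong and pathwise unique. Neither the Markov property nor the second moment is needed, and a tightness condition replaces the prescribed distributions. Weak existence and uniqueness hold in this class even if the Fisher information is infinite. The tightness condition cannot be dropped in general, already for a quadratic potential. It can be dropped for the O'Connell--Yor system and for the $\beta$ analogues of Brownian TASEP, for all $\beta>2$.
\end{abstract}

\maketitle

\section{Introduction}

Infinite systems of Brownian particles are usually obtained as limits of finite ones. It is a separate question whether the limiting equations determine the particles from the initial configuration and the noise, because an influence may arrive from infinity in finite time. Osada and Tanemura \cite{OT} answered this question for a large class of symmetric interactions. For particles interacting through collision local times, the stationary Brownian TASEP was constructed in \cite{FSW}, and strong existence and pathwise uniqueness were proved by Banerjee, Budhiraja and Rudzis \cite{BBR1}, \cite{BBR2}. Stationary systems with smooth asymmetric nearest neighbor interactions appear in \cite{DGP}. Strong uniqueness for evolution equations whose drift is a locally bounded measurable map of a Hilbert space is studied in \cite{DFPR}.

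\medskip

The aim of this paper is to answer the question for the systems introduced by Shkolnikov \cite{Sh}, whose spacings are infinite-dimensional versions of the diffusions of O'Connell and Ortmann \cite{OO}. Their drift need not be continuous, monotone or bounded, and it is typically not square summable over the particles. The equations are
\begin{equation}\label{sde}
\dd X_k(t)=\dd B_k(t)+\mu_k\,\dd t+\sum_{l=k}^{k+d-1}r_{lk}\,U'\big(Y_l(t)\big)\,\dd t,\qquad Y_k:=X_k-X_{k+1},\qquad k\in\nn.
\end{equation}
Here the $B_k$ are Brownian motions with covariations $a_{kl}\,t$, and $\mu_k=v$ for some $v\in\rr$ and all $k\ge k_0$. The potential $U$ is locally Lipschitz on $I=\rr$ or $I=(0,\infty)$, and $U'$ is a locally bounded Borel version of its derivative. We put $b_k=B_k-B_{k+1}$, and $r_{lk}=0$ unless $k\le l<k+d$. Solutions are defined for all $t\ge0$ and have spacings in $I$. A solution is \emph{strong} if it is adapted to the augmented filtration of $(X(0),B)$.

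\medskip

The first assumption is the skew-symmetry condition \cite[Assumption 1.1]{Sh}, written in an equivalent summed form.

\begin{asmp}\label{skew}
The matrices $(a_{kl})_{k,l=1}^K$ are non-degenerate, each $b_k$ is a standard Brownian motion, $r_{kk}=1$, and $a_{kl}-a_{k(l+1)}=r_{lk}/2$ for all $k\le l$.
\end{asmp}

Let $\nu_k=0$ for $k\ge k_0$, and define the remaining $\nu_k$ recursively by
\begin{equation}\label{nu}
\mu_k+\sum_{l\ge k}r_{lk}\,\nu_l=v,\qquad k\in\nn.
\end{equation}

\begin{asmp}\label{norm}
Each function $\exp(2U(y)-2\nu_k y)$ can be normalized to a probability density $\rho_k$ on $I$. If $I=(0,\infty)$, then also $\int_0^1e^{-2U(y)}\,\dd y=\infty$.
\end{asmp}

\begin{rmk}
The last condition makes the origin inaccessible. It holds whenever $\rho_k$, as a density on $\rr$, has finite Fisher information, since then $\rho_k(y)\le Cy$. The formula for $\nu$ in \cite[(1.4)]{Sh} agrees with \eqref{nu} for constant $\mu_k$. In general it has to be replaced by \eqref{nu}: the mean of $U'$ under $\rho_l$ is $\nu_l$, and stationary spacings force all particles to have the same mean speed.
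\end{rmk}

Let $\pi_t$ be the distribution under which $x_1$ is normal with mean $vt$ and variance $a_{11}t$, each $x_k-x_{k+1}$ has density $\rho_k$, and all these variables are independent. The main result of \cite{Sh}, Theorem 1.6 there, assumes in addition that the $\rho_k$ have finite second moments and that
\begin{equation}\label{Fisher}
\int_I U'(y)^2\rho_k(y)\,\dd y<\infty,\qquad k\in\nn.
\end{equation}
It gives a weak solution which is unique in law among \emph{Markov} solutions with $X(t)\sim\pi_t$ \emph{for all} $t\ge0$.

\medskip

We prescribe the distribution at time $0$ only. Put $\phi_k=U'-\nu_k$, and call a solution \emph{tame} if, for every $T>0$,
\begin{equation}\label{tame}
\lim_{L\to\infty}\,\liminf_{K\to\infty}\,\pp\big(\cE_K(T)\ge L\big)=0,\qquad\text{where}\quad
\cE_K(T):=\int_0^T\sum_{l=K}^{K+d-1}\phi_l\big(Y_l(t)\big)^2\,\dd t.
\end{equation}
This holds as soon as some subsequence of $(\cE_K(T))_K$ is tight. Our first result has no moment assumptions.

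\begin{theorem}\label{weak}
Under Assumptions \ref{skew} and \ref{norm}, the system \eqref{sde} has a tame weak solution with initial distribution $\pi_0$, and all such solutions have the same law. This solution is Markov and satisfies $X(t)\sim\pi_t$ for all $t\ge0$.
\end{theorem}

The main result of the paper is the following.

\begin{theorem}\label{strong}
Suppose that Assumptions \ref{skew} and \ref{norm} and condition \eqref{Fisher} hold. Then pathwise uniqueness holds among tame solutions of \eqref{sde} with initial distribution $\pi_0$, and every such solution is strong.
\end{theorem}

Under \eqref{Fisher}, any solution with $X(t)\sim\pi_t$, $t\ge0$ is tame by Markov's inequality. Hence we obtain the following.

\begin{corollary}
Under the assumptions of Theorem \ref{strong}, every weak solution of \eqref{sde} with one-dimensional distributions $\pi_t$, Markovian or not, is given by one and the same non-anticipative function of $(X(0),B)$.
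\end{corollary}

It is natural to ask whether uniqueness holds with no side condition at all. We consider this for the nearest neighbor systems
\begin{equation}\label{nn}
\dd X_k(t)=\dd B_k(t)+g\big(X_k(t)-X_{k+1}(t)\big)\,\dd t,\qquad k\in\nn,
\end{equation}
where the $B_k$ are independent with variance $t/2$ and $g=U'+v$. The answer is positive for both examples of \cite{Sh} and negative in general.

\begin{theorem}\label{sharp}
The following holds for \eqref{nn}.
\begin{enumerate}[(a)]
\item If $g(y)=e^{-y}/2$, then pathwise uniqueness holds among all solutions, for every initial condition.
\item Let $g(y)=(\beta-2)/(4y)$ with $\beta>2$, and let $v>0$. Allow spacings in $[0,\infty)$, provided the drifts are locally integrable in time. For the initial distribution $\pi_0$ there is a strong solution with $X(t)\sim\pi_t$, $t\ge0$, and it is pathwise unique among all solutions.
\item Let $g:\rr\to\rr$ be locally Lipschitz with $g(y)\to\mp\infty$ as $y\to\pm\infty$. For all $T,\epsilon>0$ and every continuous process $\psi$ adapted to $(X(0),B)$ with $\psi(0)=X_1(0)$, there is a strong solution with $\pp(\sup_{[0,T]}|X_1-\psi|>\epsilon)\le\epsilon$.
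\end{enumerate}
\end{theorem}

Part (c) applies to $U(y)=-y^2/2$, so tameness cannot be omitted from Theorems \ref{weak} and \ref{strong}. In the setting of (b), a weak solution was constructed for $\beta\ge4$ by Gorin and Shkolnikov \cite{GS}, and the uniqueness result of \cite{Sh} requires $\beta>4$. We do not know whether \eqref{Fisher} can be removed from Theorem \ref{strong} for general potentials.

\medskip

The paper is organized as follows. Section \ref{sec_ex} constructs the solution by the reversibility proof of Burke's theorem (cf.\ \cite{OY}, \cite{OO}). Section \ref{sec_un} proves uniqueness in law, by showing that martingale representations in large finite systems barely involve the boundary. Section \ref{sec_pw} proves Theorem \ref{strong}. There we show that a discrepancy coming from particle $n$ is amplified by at most $e^{Cn}$, while it is damped faster than any exponential in $n$. Section \ref{sec_exa} contains the proof of Theorem \ref{sharp}.

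\section{Existence}\label{sec_ex}

By \eqref{nu}, the drift in \eqref{sde} equals $v+\sum_l r_{lk}\phi_l(Y_l)$. As in \cite{Sh}, we use the finite systems
\begin{equation}\label{fin}
\dd X_k=\dd W_k+v\,\dd t+\sum_{l=k}^{K-1}r_{lk}\,\phi_l(Y_l)\,\dd t,\qquad1\le k\le K,
\end{equation}
where $W$ is a Brownian motion with covariance matrix $(a_{kl})_{k,l=1}^K$. They are always started from the corresponding marginal of $\pi_0$. An equation with bounded Borel drift and non-degenerate additive noise has a pathwise unique strong solution \cite{Ve}. By localization, solutions of \eqref{fin} are pathwise unique, also up to stopping times, and Markov. Under moment assumptions, the consistency and independence properties below are in \cite[Section 2]{Sh}.

\begin{proposition}\label{burke}
Under Assumptions \ref{skew} and \ref{norm}, the system \eqref{fin} has a strong solution. For $K\ge2$:
\begin{enumerate}[(a)]
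\item $Y_{K-1}$ is the stationary diffusion with unit diffusion coefficient, drift $\phi_{K-1}$ and marginal $\rho_{K-1}$.
\item The processes $W_k^*=W_k+r_{(K-1)k}\int_0^\cdot\phi_{K-1}(Y_{K-1})\,\dd t$, $k<K$ form a Brownian motion, and $(X_k)_{k<K}$ is the solution of the system of size $K-1$ driven by $W^*$.
\item For each $t$, the variable $Y_{K-1}(t)$ is independent of $(X_k(s):k<K,\ s\le t)$.
\end{enumerate}
\end{proposition}

We first deduce the existence part of Theorem \ref{weak}. By (b) and Kolmogorov's theorem there is a law $\qq$ under which, for every $K$, the process $(X_k)_{k\le K}$ solves \eqref{fin} in its own filtration $\cF^K$, with some Brownian motion $W^K$. Define $B_k$ by \eqref{sde}. Then $B_k=W_k^K$ for $K\ge k+d$. Hence the increments of finitely many $B_k$ after time $t$ are independent of $\cF^K_t$ for all large $K$, and so of $\bigvee_K\cF_t^K$. Thus $X$ is a weak solution.

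Parts (a) and (c) give $X(t)\sim\pi_t$. By (a), the processes $\phi_l(Y_l)$ have only finitely many different laws, so $X$ is tame. Finally, let $F$ be a bounded functional of finitely many particles after time $t$. Then $\ev[F|\cF_t^K]$ is $\sigma(X(t))$-measurable for large $K$, and letting $K\to\infty$ gives the Markov property.

\medskip

\noindent\textbf{Proof of Proposition \ref{burke}.} We use induction on $K$, the case $K=1$ being trivial. Let $w=W_{K-1}-W_K$ and solve
\[
\dd Y=\dd w+\phi_{K-1}(Y)\,\dd t,\qquad Y(0)=Y_{K-1}(0).
\]
The scale density $1/\rho_{K-1}$ is non-integrable at both ends of $I$. Therefore $Y$ stays in $I$, and it is stationary and reversible. Put $w^*=w+2\int_0^\cdot\phi_{K-1}(Y)\,\dd u$. The identity
\[
w^*(t-s)-w^*(t)=Y(t-s)-Y(t)-\int_0^s\phi_{K-1}\big(Y(t-u)\big)\,\dd u
\]
shows that its left side is the Brownian motion driving $Y(t-\cdot)$. So $w^*|_{[0,t]}$ is a standard Brownian motion independent of $Y(t)$.

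By Assumption \ref{skew}, $W_k=\frac12r_{(K-1)k}\,w+W_k^\perp$ for $k<K$, with $W^\perp$ independent of $(w,X(0))$. Moreover $W_k^*=\frac12r_{(K-1)k}\,w^*+W_k^\perp$. It follows that $W^*$ has the law of $(W_k)_{k<K}$, and that $W^*|_{[0,t]}$, $(X_k(0))_{k<K}$ and $Y(t)$ are independent. Let $(X_k)_{k<K}$ be the strong solution of the system of size $K-1$ driven by $W^*$, and put $X_K=X_{K-1}-Y$. This is a strong solution of \eqref{fin} with properties (a)--(c). \ep

\section{Uniqueness in law}\label{sec_un}

Fix $T>0$ and a functional $F$ of finitely many particles on $[0,T]$ with $|F|\le1$. Under $\qq$, the filtration $\cF^K$ is generated by $(X_k(0))_{k\le K}$ and $W^K$. For large $K$ we therefore have
\begin{equation}\label{rep}
M^K(t):=\ev^\qq[F|\cF_t^K]=M^K(0)+\sum_{k\le K}\int_0^th_k^K\,\dd W_k^K,\qquad M^K(T)=F.
\end{equation}
We extend $h^K$ by zeros. For finitely supported sequences put $\langle x,y\rangle=\sum a_{kl}x_ky_l$ and $|x|^2=\langle x,x\rangle$, and for processes put $\|h\|^2=\ev^\qq\int_0^T|h|^2\,\dd t$. With the standard basis vectors $e_k$ and $\alpha_l=e_l-e_{l+1}$, Assumption \ref{skew} gives
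\begin{equation}\label{alpha}
|\alpha_l|=1,\qquad\langle e_k,\alpha_l\rangle=r_{lk}/2\quad\text{for }k\le l.
\end{equation}

\begin{proposition}\label{cauchy}
We have $\|h^{K+1}-h^K\|\to0$ as $K\to\infty$.
\end{proposition}

We first explain how this completes the proof of Theorem \ref{weak}. By \eqref{alpha}, $\langle h^{K-d},\alpha_l\rangle=0$ for $l\ge K$. Consequently,
\begin{equation}\label{theta}
\theta_K^2:=\sum_{l=K}^{K+d-1}\ev^\qq\int_0^T\langle h^K,\alpha_l\rangle^2\,\dd t\le d\,\|h^K-h^{K-d}\|^2\longrightarrow0.
\end{equation}
Let $X$ be a tame solution under a measure $\pp$, with $X(0)\sim\pi_0$. Fix $K$ and $L$, put $\tau=T\wedge\inf\{t:\cE_K(t)\ge L\}$, and define
\[
N(t)=-2\sum_{l=K}^{K+d-1}\int_0^{t\wedge\tau}\phi_l(Y_l)\,\dd b_l,\qquad
\widetilde W_k(t)=B_k(t)+\sum_{l=K}^{K+d-1}r_{lk}\int_0^{t\wedge\tau}\phi_l(Y_l)\,\dd s,\quad k\le K.
\]
The quadratic variation of $N$ is at most $4dL$. Let $\widetilde\pp$ be the measure whose density is the stochastic exponential of $N$. By \eqref{alpha} and Girsanov's theorem, $\widetilde W$ is a Brownian motion under $\widetilde\pp$. By the Cauchy--Schwarz inequality,
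\begin{equation}\label{change}
\ev^\pp|\xi|\le e^{2dL}\big(\ev^{\widetilde\pp}\xi^2\big)^{1/2}\quad\text{for every random variable }\xi.
\end{equation}
Let $\widetilde X$ be the strong solution of \eqref{fin} driven by $\widetilde W$ and started from $(X_k(0))_{k\le K}$. It agrees with $(X_k)_{k\le K}$ up to time $\tau$. Evaluating \eqref{rep} along $\widetilde X$ gives
\[
F(\widetilde X)=M^K(0)+\sum_{k\le K}\int_0^Th_k^K\,\dd B_k+2\sum_{l=K}^{K+d-1}\int_0^\tau\langle h^K,\alpha_l\rangle\,\phi_l(Y_l)\,\dd t.
\]
Under $\pp$ the first term has mean $\ev^\qq F$. The second has mean zero, by \eqref{change} and the Burkholder--Davis--Gundy inequality. Applying \eqref{change} to the third, we get
\[
\big|\ev^\pp F(X)-\ev^\qq F\big|\le2\,\pp\big(\cE_K(T)\ge L\big)+2\sqrt L\,e^{2dL}\,\theta_K.
\]
Take the lower limit as $K\to\infty$ and then let $L\to\infty$. By \eqref{tame} and \eqref{theta}, $X$ has law $\qq$.

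\medskip

\noindent\textbf{Proof of Proposition \ref{cauchy}. Step 1.} We work under $\qq$. Put $\Delta=M^{K+1}-M^K$ and $G=h^{K+1}-h^K$. Then $|\Delta|\le2$ and $\Delta(T)=0$, and $\ev\int_0^T\Delta^2\,\dd t\to0$ by martingale convergence in $K$. The numbers $\|h^K\|^2=\ev F^2-\ev M^K(0)^2$ are non-increasing in $K$ and at most $1$. By Proposition \ref{burke}(b), in the filtration $\cF^{K+1}$,
\[
\dd\Delta=G\cdot\dd W^{K+1}-2\langle h^K,\alpha_K\rangle\phi_K(Y_K)\,\dd t,\qquad
\dd Y_K=\alpha_K\cdot\dd W^{K+1}+\phi_K(Y_K)\,\dd t.
\]
Fix $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$. It\^o's formula for $\Delta^2\chi(Y_K)$ gives, with the argument $Y_K$ suppressed,
\[
\ev\int_0^T\chi|G|^2\,\dd t\le\ev\int_0^T\Big(4\Delta\,\chi\phi_K\langle h^K,\alpha_K\rangle-2\Delta\,\chi'\langle G,\alpha_K\rangle-\Delta^2\big(\tfrac12\chi''+\phi_K\chi'\big)\Big)\dd t.
\]
The functions $\phi_K$ are uniformly bounded on the support of $\chi$, so the right side tends to zero.

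\medskip

\noindent\textbf{Step 2.} Step 1 implies $\ev\int_0^T\chi\,(|h^{K+1}|^2-|h^K|^2)\,\dd t\to0$. Since $\|h^{K+1}\|\le\|h^K\|$, it follows that
\[
\ev\int_0^T(1-\chi)|h^{K+1}|^2\,\dd t\le\ev\int_0^T(1-\chi)|h^K|^2\,\dd t+o(1).
\]
By Proposition \ref{burke}(c), $Y_K(t)$ is independent of $h^K(t)$. The expectation on the right is thus at most $\eta:=\max_k\int(1-\chi)\rho_k$. Hence $\limsup_K\|G\|^2\le4\eta$, and $\eta$ is arbitrarily small for suitable $\chi$. \ep

\section{Pathwise uniqueness}\label{sec_pw}

The difference of two solutions formally solves a linear equation driven by the paths $\int U''(Y_k)\,\dd t$. Estimates of such integrals without bounds on $U''$ go back to Davie \cite{Da}. We treat them as rough paths, a device used by Matsuda and Mayorcas \cite{MM} for finite-dimensional equations with fractional noise. What we need here is a bound on the logarithm of the propagator that is linear in the number of particles and uses only \eqref{Fisher}.

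Throughout, $p=14/5$ and $\kappa=1/50$, and increments are denoted by $A(s,t)=A(t)-A(s)$. For real Lipschitz paths $A_1,A_2$ put $(A_1*A_2)(s,t)=\int_s^tA_2(s,u)\,\dd A_1(u)$ and
\[
\omega_{A_1,A_2}(s,t)=\sup_{s=t_0<\dots<t_n=t}\ \sum_i\frac{\big(|A_1|^p+|A_2|^p+|A_1*A_2|^{p/2}\big)(t_i,t_{i+1})}{(t_{i+1}-t_i)^\kappa}.
\]
Each summand is a Lipschitz function of $(t_i,t_{i+1})$ vanishing on the diagonal. Hence $\omega_{A_1,A_2}$ is a \emph{control}: it is continuous, superadditive and zero on the diagonal. The key estimate is the following.

\begin{proposition}\label{lift}
Let $(w_1,w_2)$ be a Brownian motion with unit variances and correlation $c\in[-1,1]$. For $i=1,2$ let $Z_i=z_i+w_i+\int_0^\cdot D_i\,\dd u$, where $z_i\in\rr$ and $D_i$ is progressive with $\int_0^1D_i^2\,\dd u\le1$. Let $f_i\in C_c^\infty(\rr)$ satisfy $\|f_i\|_{L^2}\le2$, and put $A_i=\int_0^\cdot f_i'(Z_i)\,\dd u$. Then $\ev\,\omega_{A_1,A_2}(0,1)$ is bounded by a universal constant.
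\end{proposition}

We also need two deterministic facts. The first is a standard estimate from rough path theory \cite{Ly}. The second provides a local length scale, in the spirit of Shen's auxiliary function \cite{Shen}.

\begin{lemma}\label{ode}
Let $\cA$ be a Lipschitz path of square matrices and $\cA^{(2)}(s,t)=\int_s^t\dd\cA(u)\,\cA(s,u)$. Suppose that $\|\cA(s,t)\|^p$ and $\|\cA^{(2)}(s,t)\|^{p/2}$ are bounded by a control $\omega(s,t)$, where $\|\cdot\|$ is the operator norm for $|\cdot|_\infty$. Then solutions of $\dd z=\dd\cA\,z$ satisfy $|z(t)|_\infty\le2e^{C\omega(s,t)}|z(s)|_\infty$ for $s\le t$, with a universal constant $C$.
\end{lemma}

\begin{lemma}\label{scale}
Under Assumption \ref{norm} and \eqref{Fisher}, there is a $\frac1{16}$-Lipschitz function $\ell:I\to(0,1]$ such that, for all $y\in I$ and $k\in\nn$,
\[
[y-8\ell(y),y+8\ell(y)]\subset I,\qquad\int_{|z-y|\le8\ell(y)}U'(z)^2\,\dd z\le\frac1{\ell(y)},\qquad\int_I\ell^{-2}\rho_k<\infty.
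\]
\end{lemma}

These three statements are proved at the end of the section.

\medskip

\noindent\textbf{Proof of Theorem \ref{strong}. Step 1.} Tameness depends only on the law of a solution. Hence two copies of a tame solution which are conditionally independent given $(X(0),B)$ are tame, and by the Yamada--Watanabe argument it suffices to prove pathwise uniqueness.

Let $X$ and $\widetilde X$ be tame solutions on one filtered space, with the same $B$ and the same initial value of law $\pi_0$. Both have law $\qq$ by Theorem \ref{weak}. Fix $T>0$. Constants $C$ below depend only on $T$ and the coefficients of \eqref{sde}.

Put $\gamma_{kl}=r_{lk}-r_{l(k+1)}$, which vanishes unless $k\le l\le k+d$. We have $\gamma_{kk}=1$, and $\gamma_{kl}=2\langle\alpha_k,\alpha_l\rangle$ for $l>k$, so $|\gamma_{kl}|\le2$. The spacings satisfy $\dd Y_k=\dd b_k+D_k\,\dd t$ with $D_k=\sum_l\gamma_{kl}\phi_l(Y_l)$, and likewise for $\widetilde Y_k$. Thus
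\[
Y_k-\widetilde Y_k=\sum_l\gamma_{kl}\,\zeta_l,\qquad\text{where}\quad\zeta_k:=\int_0^\cdot\big(U'(Y_k)-U'(\widetilde Y_k)\big)\,\dd t.
\]
By \eqref{sde} it is enough to show that all $\zeta_k$ vanish on $[0,T]$.

Given $\epsilon\in(0,1]$, use a partition of unity to choose $f\in C^\infty(I)$ with $\|f-U'\|_{L^2(I)}\le\epsilon$. Put
\[
Y_k^\theta=\theta Y_k+(1-\theta)\widetilde Y_k,\qquad A_k^\theta=\int_0^\cdot f'(Y_k^\theta)\,\dd t,\qquad A_k=\int_0^1A_k^\theta\,\dd\theta.
\]
The densities $\rho_k$ are uniformly bounded, because $\rho_k'=2\phi_k\rho_k$ is integrable and only finitely many $\rho_k$ are distinct. Therefore
\begin{equation}\label{lin}
\dd\zeta_k=\sum_l\gamma_{kl}\,\zeta_l\,\dd A_k+E_k\,\dd t,\qquad\ev\int_0^T|E_k|\,\dd t\le C\epsilon.
\end{equation}

\smallskip

\noindent\textbf{Step 2.} Fix $k$, let $l$ range over $\{k,\dots,k+d\}$, and put $\underline\ell_k=\min_l\min_{[0,T]}\ell(Y_l)$.

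\medskip

\noindent\textbf{Claim.} There are a random partition of $[0,T]$ into $N_k$ intervals and a random control $\omega_k$, with $\ev[N_k+\omega_k(0,T)]\le C$, such that
\begin{equation}\label{claim}
|A_k(s,t)|^p+|(A_k*A_l)(s,t)|^{p/2}\le\min\big(1,(t-s)/\underline\ell_k^2\big)^\kappa\,\omega_k(s,t)
\end{equation}
for all $l$ and all $[s,t]$ contained in one of the intervals.

\medskip

Let $q=\sum_l\big(D_l^2+\widetilde D_l^2+f(Y_l)^2+f(\widetilde Y_l)^2\big)$ and $\sigma_0=0$. Given $\sigma_i$, put $\lambda_i=\min_l\ell(Y_l(\sigma_i))$ and
\[
\widehat\sigma_i=(\sigma_i+\lambda_i^2)\wedge\inf\Big\{t\ge\sigma_i:\max_l|b_l(\sigma_i,t)|=\lambda_i\Big\},\qquad
\sigma_{i+1}=\widehat\sigma_i\wedge\inf\Big\{t\ge\sigma_i:\int_{\sigma_i}^tq\,\dd u=1\Big\}.
\]
Let $N_k$ be the number of $i\ge0$ with $\sigma_i<T$. On $[\sigma_i,\sigma_{i+1}]$ each of the processes $Y_l^\theta$ and $Y_l-\widetilde Y_l$ stays within $2\lambda_i$ of its value at $\sigma_i$. In particular $\min_l\ell(Y_l)\le2\lambda_i$ there. Whether or not $\sigma_{i+1}=\widehat\sigma_i$, we get
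\[
\int_{\sigma_i}^{\sigma_{i+1}}\Big(q+\sum_l\ell(Y_l)^{-2}\Big)\dd t\ge\frac{\widehat\sigma_i-\sigma_i}{4\lambda_i^2}.
\]
By Brownian scaling, the conditional mean of the right side given $\cF_{\sigma_i}$ is at least a positive constant depending only on $d$. At each fixed time the integrand on the left has mean at most $C$, by \eqref{Fisher} and Lemma \ref{scale}. Summing over $i<N_k$ and using $\sigma_{i+1}\le T+1$ gives $\ev N_k\le C$.

Now define
\[
\omega_k(s,t)=\sum_{i<N_k}\lambda_i^{2\kappa}\sum_l\omega_{A_k,A_l}\big([s,t]\cap[\sigma_i,\sigma_{i+1}]\big).
\]
Then \eqref{claim} holds, since $\sigma_{i+1}-\sigma_i\le\lambda_i^2$ and $\lambda_i\ge\underline\ell_k$. It remains to bound the conditional mean of $\lambda_i^{2\kappa}\omega_{A_k,A_l}(\sigma_i,\sigma_{i+1})$ given $\cF_{\sigma_i}$ by a constant. We use the time variable $(t-\sigma_i)/\lambda_i^2\in[0,1]$, which absorbs the factor $\lambda_i^{2\kappa}$. Write $y_l=Y_l(\sigma_i)$. Call $l$ \emph{near} if $|y_l-\widetilde Y_l(\sigma_i)|\le4\ell(y_l)$, and \emph{far} otherwise.

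If $l$ is near, then $Y_l^\theta$ stays within $6\ell(y_l)$ of $y_l$. Let $\chi_l$ be a smooth cutoff equal to $1$ within distance $7\ell(y_l)$ of $y_l$ and supported within distance $8\ell(y_l)$. In the new time variable, the increments of $A_l^\theta$ are those of $\int f_l'(Z_l^\theta)\,\dd u$, where
\[
Z_l^\theta=(Y_l^\theta-y_l)/\lambda_i,\qquad f_l(z)=\lambda_i\,(f\chi_l)(y_l+\lambda_iz),\qquad\|f_l\|_{L^2}^2\le\lambda_i\big(2/\ell(y_l)+2\big)\le4.
\]
With its drift switched off after $\sigma_{i+1}$, the process $Z_l^\theta$ is as in Proposition \ref{lift}. By Jensen's inequality, $\omega_{A_k,A_l}\le\iint\omega_{A_k^\theta,A_l^{\theta'}}\,\dd\theta\,\dd\theta'$. So the proposition, applied conditionally, gives the required bound when $k$ and $l$ are both near. It also bounds $\omega_{A_l,A_l}$ for every near $l$.

If $l$ is far, then $|Y_l-\widetilde Y_l|\ge2\lambda_i$ on the interval. In the original time, $\dot A_l=(f(Y_l)-f(\widetilde Y_l))/(Y_l-\widetilde Y_l)$. Hence, in the new time, $\int\dot A_l^2\le1$, and the variation of $A_l$ on $[s,t]$ is at most $(t-s)^{1/2}$. For any other path $A$, integration by parts shows that $|A*A_l|^{p/2}$ and $|A_l*A|^{p/2}$ on $[s,t]$ are at most
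\[
C\Big((t-s)^{p/2}+\sup_{u\in[s,t]}|A(s,u)|^p\Big).
\]
Since $p/2-\kappa>1$, this settles the remaining cases and proves the Claim.

\medskip

\noindent\textbf{Step 3.} Fix $\eta\in(0,1)$. The spacings have finitely many different laws, so there is an $\ell_0>0$ with $\pp(\underline\ell_k<\ell_0)\le\eta/(4d+2)$ for all $k$. Call $k$ \emph{bad} if $\underline\ell_k<\ell_0$. Given $R>1$, define random weights by $c_1=1$ and
\[
c_{j+1}=c_j\ \text{ if some }k\in[j-2d,j]\text{ is bad},\qquad c_{j+1}=c_j/R\ \text{ otherwise}.
\]
Then $c_k/c_{k+2d}=1$ for bad $k$, and $c_k/c_{k+j}\le R^j$ always. Since $\pp(c_{j+1}=c_j)\le\eta/2$, Markov's inequality gives $\pp(c_{n+1}>R^{-n/2})\le\eta$.

Fix $n$ and take $\epsilon=R^{-n}$. By \eqref{lin}, the vector $z=(c_k\zeta_k)_{k\le n+d}$ solves $\dd z=\dd\cA\,z+G\,\dd t$ with $z(0)=0$, where
\[
\cA_{kl}=\gamma_{kl}\frac{c_k}{c_l}A_k,\quad G_k=c_kE_k\quad(k\le n),\qquad\quad\cA_{kl}=0,\quad G_k=c_k\dot\zeta_k\quad(k>n).
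\]
For $k\le n$, the absolute row sums of $\cA(s,t)$ and $\cA^{(2)}(s,t)$ are at most
\[
C\,\frac{c_k}{c_{k+d}}\,|A_k(s,t)|\qquad\text{and}\qquad C\,\frac{c_k}{c_{k+2d}}\max_{k\le l\le k+d}|(A_k*A_l)(s,t)|.
\]
Choose an integer $m$, independent of $n$, with $R^{dp}\,(T/(m\ell_0^2))^\kappa\le1$. Take the common refinement of the uniform partition of $[0,T]$ into $m$ intervals and the partitions from the Claim for $k\le n$. By \eqref{claim}, Lemma \ref{ode} applies on each of its intervals with $\omega=C\sum_{k\le n}\omega_k$. Indeed, for bad $k$ the ratios of weights equal $1$, and for the other $k$ they are compensated by the choice of $m$. In particular $C$ does not depend on $R$. The propagator between any two times in $[0,T]$ therefore has norm at most
\[
2^m\exp(CS_n),\qquad S_n:=\sum_{k\le n}\big(N_k+\omega_k(0,T)\big).
\]

With probability at least $1-3\eta$ we have simultaneously
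\[
c_{n+1}\le R^{-n/2},\qquad S_n\le\frac{Cn}\eta,\qquad R^n\sum_{k\le n}\int_0^T|E_k|\,\dd t+\sum_{k=n+1}^{n+d}\int_0^T|\dot\zeta_k|\,\dd t\le\frac{Cn}\eta.
\]
On this event, variation of constants gives, for $k\le n$,
\[
\sup_{[0,T]}|\zeta_k|\le R^k\,2^m\,e^{Cn/\eta}\,\frac{Cn}\eta\,R^{-n/2}.
\]
Choose $R>e^{2C/\eta}$ and let $n\to\infty$. We obtain $\pp(\sup_{[0,T]}|\zeta_k|>0)\le3\eta$ for each $k$. As $\eta$ is arbitrary, the theorem follows. \ep

\medskip

\noindent\textbf{Proof of Proposition \ref{lift}. Step 1.} Write $w=(w_1,w_2)$ and $\partial=c\,\partial_1+\partial_2$. For $H\in C_b^2(\rr^2)$, possibly depending on a random parameter independent of $w$, we claim that
\begin{equation}\label{fb}
\Big\|\sup_{r\le h}\Big|\int_0^r\partial H(w(u))\,\dd u\Big|\,\Big\|_2\le C\sqrt h\,\sup_{0<u\le h}\Big\|H(w(u))\Big(1+\frac{|w_2(u)|}{\sqrt u}\Big)\Big\|_2.
\end{equation}
The integral is the covariation of $H(w)$ and $w_2$. As in \cite{FPS}, it is the difference of the backward and the forward It\^o integral of $H(w)$ against $w_2$. The process $w_2(h-r)$ is a Brownian motion with drift $-w_2(h-r)/(h-r)$ in its own filtration, enlarged by the parameter and by the independent process $w_1-cw_2$. Now \eqref{fb} follows from Doob's inequality for the two martingale terms and Minkowski's inequality for the drift term.

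\medskip

\noindent\textbf{Step 2.} Let $\pp_i$ be the measure whose density is the stochastic exponential of $-\int D_i\,\dd w_i$, so that $Z_i$ is a Brownian motion under $\pp_i$. The density and its inverse have universally bounded moments of every order. Hence $\|\cdot\|_{L^q(\pp)}\le C_{q,q'}\|\cdot\|_{L^{q'}(\pp_i)}$ for $q<q'$. Let $F_i$ be an antiderivative of $f_i$, so that $|F_i(x)-F_i(y)|\le2|x-y|^{1/2}$.

Fix $0<s<t\le1$ and put $h=t-s$. The bound on the Gaussian density gives
\begin{equation}\label{dens}
\ev^{\pp_i}f_i(Z_i(r)+x)^2\le Cs^{-1/2},\qquad r\ge s,\ x\in\rr.
\end{equation}
Apply \eqref{fb} under $\pp_i$ to the increments after time $s$, integrating over $Z_i(s)$ first. Together with \eqref{dens} this yields
\begin{equation}\label{L2}
\Big\|\sup_{u\in[s,t]}|A_i(s,u)|+\Big(\int_s^tf_i(Z_i)^2\,\dd u\Big)^{1/2}\Big\|_{L^2(\pp_i)}\le Ch^{1/2}s^{-1/4}.
\end{equation}
Also $\sup_x\ev\int_0^hf_i(x+w_i)^2\,\dd u\le Ch^{1/2}$. By Khasminskii's lemma and the H\"older bound on $F_i$,
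\begin{equation}\label{Lq}
\Big\|\,|F_i(Z_i(t))-F_i(Z_i(s))|+\Big(\int_s^tf_i(Z_i)^2\,\dd u\Big)^{1/2}\Big\|_{L^q(\pp_i)}\le C_q\,h^{1/4},\qquad q<\infty.
\end{equation}
It\^o's formula reads
\begin{equation}\label{ito}
\tfrac12\,\dd A_i=\dd F_i(Z_i)-f_i(Z_i)\,\dd Z_i,
\end{equation}
so $\|A_i(s,t)\|_{L^6(\pp_i)}\le Ch^{1/4}$. Interpolating with \eqref{L2} to $L^3(\pp_i)$ and using $p<3$, we get
\begin{equation}\label{lev1}
\|A_i(s,t)\|_{L^p(\pp)}\le Ch^{3/8}s^{-1/8}.
\end{equation}

\smallskip

\noindent\textbf{Step 3.} Next we show that
\begin{equation}\label{lev2}
\|(A_1*A_2)(s,t)\|_{L^{p/2}(\pp)}\le Ch^{3/4}s^{-1/4}.
\end{equation}
Put $\Psi(x,y)=\big(F_1(x)-F_1(Z_1(s))\big)f_2(y)$ and $\Gamma=\int_s^t\partial\Psi(Z_1,Z_2)\,\dd u$. By \eqref{ito} and integration by parts,
\[
\begin{split}
\tfrac12(A_1*A_2)(s,t)={}&A_2(s,t)\big(F_1(Z_1(t))-F_1(Z_1(s))\big)-\int_s^tA_2(s,u)f_1(Z_1)\,\dd Z_1\\
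&+c\int_s^tf_1(Z_1)f_2(Z_2)\,\dd u-\Gamma.
\end{split}
\]
Since $p/2<2$, the first three terms satisfy the bound \eqref{lev2}, by \eqref{L2}, \eqref{Lq} and the H\"older and Burkholder--Davis--Gundy inequalities. It remains to prove the same bound for $\Gamma$ in $L^2(\pp_2)$. After passing to $\pp_2$ we may assume that $D_2=0$ and $\int_0^1D_1^2\,\dd u\le4$.

We freeze the drift on dyadic grids, as in stochastic sewing \cite{Le}. Let $[u]_j$ be the last point not exceeding $u$ of the uniform grid of $[s,t]$ with mesh $\delta=2^{-j}h$. Define $\Gamma_j$ like $\Gamma$, with $Z_1(u)$ replaced by $Z_1(u)-\int_{[u]_j}^uD_1$. Then $\Gamma_j\to\Gamma$. By \eqref{fb}, \eqref{dens} and the H\"older bound on $F_1$, we have $\|\Gamma_0\|_2\le Ch^{3/4}s^{-1/4}$.

For $j\ge1$ we have $\Gamma_j-\Gamma_{j-1}=\sum_r\xi_r$. Here $r$ runs over the new grid points, $V_r=\int_{r-\delta}^rD_1\,\dd u$, and
\[
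\xi_r=\int_0^\delta\partial H_r\big(w(r,r+u)\big)\,\dd u,\qquad
H_r(x)=f_2\big(Z_2(r)+x_2\big)\int_{-V_r}^0f_1\big(Z_1(r)+x_1+y\big)\,\dd y.
\]
Note that $\sum_rV_r^2\le4\delta$. In particular the integral in $H_r$ is at most $C\delta^{1/4}$ in absolute value, so \eqref{fb} and \eqref{dens} give $\|\xi_r\|_2\le C\delta^{3/4}s^{-1/4}$. By orthogonality of martingale differences,
\begin{equation}\label{mart}
\Big\|\sum_r\big(\xi_r-\ev[\xi_r|\cF_r]\big)\Big\|_2\le Ch^{1/2}\delta^{1/4}s^{-1/4}.
\end{equation}
For the conditional means we use the Gaussian identity $\ev\,\partial H(w(u))=u^{-1}\ev[H(w(u))w_2(u)]$. At $x=w(r,r+u)$, the integral in $H_r$ has conditional $L^2$ norm at most $C|V_r|u^{-1/4}$. Hence $|\ev[\xi_r|\cF_r]|\le C|V_r|\,\Theta_r$, where
\[
\Theta_r=\int_0^\delta u^{-5/4}\,\ev\big[f_2(Z_2(r+u))^2\,w_2(r,r+u)^2\,\big|\,\cF_r\big]^{1/2}\,\dd u.
\]
By \eqref{dens}, $\|\Theta_r\|_2\le C\delta^{1/4}s^{-1/4}$. Since $\sum_r|V_r|\Theta_r\le2\delta^{1/2}(\sum_r\Theta_r^2)^{1/2}$, the sum of the conditional means also satisfies the bound in \eqref{mart}. Summing over $j$ proves \eqref{lev2}.

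\medskip

\noindent\textbf{Step 4.} For an interval $J$ put $x(J)=|A_1(J)|+|A_2(J)|+|(A_1*A_2)(J)|^{1/2}$. An open interval $(s,t)\subset(0,1)$ is tiled by the maximal closed dyadic intervals $J_i$ it contains. There are at most two of each length, and none contains $0$. We have
\[
|(A_1*A_2)(s,t)|\le\sum_i|(A_1*A_2)(J_i)|+\sum_i|A_1(J_i)|\,\sum_i|A_2(J_i)|,
\]
so $x([s,t])\le2\sum_ix(J_i)$. By H\"older's inequality, $x([s,t])^p\le C(t-s)^\kappa\sum_i|J_i|^{-2\kappa}x(J_i)^p$. Therefore $\omega_{A_1,A_2}(0,1)\le C\sum_J|J|^{-2\kappa}x(J)^p$, the sum being over all dyadic $J$ not containing $0$. By \eqref{lev1} and \eqref{lev2}, and since $s^{-p/8}$ is integrable, the mean of this sum is at most $C\sum_j2^{j(2\kappa+1-3p/8)}=C\sum_j2^{-j/100}<\infty$. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{ode}.} We may add an arbitrarily small multiple of $t-s$ to $\omega$. The remainder $Q(s,t)=z(s,t)-(\cA+\cA^{(2)})(s,t)z(s)$ is $O((t-s)^3)$, and for $s\le u\le t$,
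\[
Q(s,t)-Q(s,u)-Q(u,t)=\cA(u,t)\big(\cA^{(2)}(s,u)z(s)+Q(s,u)\big)+\cA^{(2)}(u,t)\,z(s,u).
\]
On an interval where $\omega\le\delta\le1$, let $m=\sup|z|_\infty$ and $\Lambda=\sup|Q|_\infty/\omega^{3/p}<\infty$. The right side above has norm at most $(3m+2\delta^{1/p}\Lambda)\,\omega(s,t)^{3/p}$.

Every partition of $[s,t]$ into $n+1$ intervals has an interior point whose two adjacent intervals form an interval with $\omega\le2\omega(s,t)/n$. Remove such points one at a time, starting from an arbitrarily fine partition. As $3/p>1$, this gives $\Lambda\le C(3m+2\delta^{1/p}\Lambda)$. For a small universal $\delta$ it follows first that $\Lambda\le C'm$, and then that $m$ is at most twice the initial value of $|z|_\infty$. Finally, $[s,t]$ can be cut into at most $1+\omega(s,t)/\delta$ such intervals. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{scale}.} The function $1+(U')^2$ is locally bounded and non-integrable at both ends of $I$. For the endpoint $0$ this holds because otherwise $U$ would be bounded near $0$. So we can tile $I$ by consecutive compact intervals $J_i$, $i\in\mathbb Z$ with $|J_i|\int_{J_i}(1+(U')^2)=1$. Then $|J_i|\le1$, and $U$ oscillates by at most $1$ on $J_i$. Put
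\[
m(y)=\inf_i\big(|J_i|+\operatorname{dist}(y,J_i)\big),\qquad\ell=m/16.
\]
The function $m$ is $1$-Lipschitz, and $[y-m(y),y+m(y)]\subset I$. Each $J_i$ within distance $m(y)/2$ of $y$ has length at least $m(y)/2$. There are thus at most four of them, and $(U')^2$ has integral at most $8/m(y)$ over their union. The infimum is attained at an interval containing $y$ or at one of its neighbors, where $\rho_k$ is comparable to $\rho_k(y)$. Therefore
\[
\int_Im^{-2}\rho_k\le C\sum_i\min_{J_i}\rho_k\int_\rr\frac{\dd y}{(|J_i|+\operatorname{dist}(y,J_i))^2}=3C\sum_i\frac{\min_{J_i}\rho_k}{|J_i|}\le3C\int_I\big(1+(U')^2\big)\rho_k,
\]
which is finite by \eqref{Fisher}. \ep

\section{Examples}\label{sec_exa}

The three examples below prove the three parts of Theorem \ref{sharp}.

\begin{example}[O'Connell--Yor system]
Let $g(y)=e^{-y}/2$. We adapt Bernstein's proof that absolutely monotone functions are analytic. For any solution, the positive functions $Z_k=e^{X_k-B_k}$ satisfy $\dot Z_k=\frac12e^{-b_k}Z_{k+1}$. Iterating, $Z_1(t)$ is the sum of a non-negative term determined by $(X(0),B)$ and of
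\[
R_n(t)=2^{-n}\int_{0<s_n<\dots<s_1<t}\exp\Big(-\sum_{j=1}^nb_j(s_j)\Big)Z_{n+1}(s_n)\,\dd s_1\cdots\dd s_n.
\]
With $s_{n+1}=0$, the sum in the exponent equals $B_1(s_1)+\sum_{j=2}^{n+1}(B_j(s_j)-B_j(s_{j-1}))$. Let $H_j$ be the $\frac13$-H\"older constant of $B_j$ on $[0,2t]$. For $s_1\le2t$, H\"older's inequality bounds the absolute value of this sum by
\[
\Lambda_n=(2t)^{1/3}\Big(H_1+\Big(\sum_{j\le n+1}H_j^{3/2}\Big)^{2/3}\Big),
\]
which is $O(n^{2/3})$ almost surely. Integrating out $s_1,\dots,s_{n-1}$ and using $t-s_n\le(2t-s_n)/2$, we find
\[
R_n(t)\le e^{2\Lambda_n}2^{1-n}R_n(2t)\le e^{2\Lambda_n}2^{1-n}Z_1(2t)\longrightarrow0.
\]
So $X_1$ is determined by $(X(0),B)$, and by shifting indices so is every $X_k$. This proves (a).
\end{example}

\begin{example}[$\beta$ analogues of Brownian TASEP]
Let $g(y)=c/y$ with $c=(\beta-2)/4>0$, so that $\rho_k(y)\propto y^{2c}e^{-2vy}$. We use the following comparison principle. Suppose that $x\ge u$ and $\widetilde x\ge\widetilde u$ solve $\dd x=\dd B_k+g(x-u)\,\dd t$ and $\dd\widetilde x=\dd B_k+g(\widetilde x-\widetilde u)\,\dd t$. If $x(0)\le\widetilde x(0)$ and $u\le\widetilde u$ on $[0,T]$, then $x\le\widetilde x$ on $[0,T]$, because $x-\widetilde x$ is non-increasing while it is positive.

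In particular the finite systems are pathwise unique for all $\beta>2$. The equation $\dd Y=\dd w+(c/Y-v)\,\dd t$ describes a Bessel process of dimension $\beta/2>1$ with constant drift. It has a non-negative strong solution, reversible with respect to $\rho_k$. Hence the construction of Section \ref{sec_ex} applies for all $\beta>2$, and by the Yamada--Watanabe argument only pathwise uniqueness remains to be shown. Let $X$ be any solution with $X(0)\sim\pi_0$, and note that $X_n(0)/n\to-\bar y$ for a constant $\bar y>0$. Fix $T>0$. All limits and $O(\cdot)$ bounds below are in probability.

\smallskip

\noindent\textbf{Step 1.} We show that $n^{-1/2}\sup_{[0,T]}X_n\to-\infty$. An a priori bound of this order is also used for hard collisions in \cite{BBR1}. Let $S>T$ and $L_n=\sup_{[T,S]}X_1-\inf_{[T,S]}X_n$. For $k<n$ we have $X_k(S)-X_k(T)\le L_n$, and $\sum_{k<n}1/Y_k\ge(n-1)^2/L_n$ on $[T,S]$. Averaging the first $n-1$ equations gives $L_n+o(1)\ge c(n-1)(S-T)/L_n$. Since $X_n-B_n$ is non-decreasing,
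\[
\sup_{[0,T]}X_n\le-L_n+O(1)\le-\sqrt{c(n-1)(S-T)}+O(1).
\]
As $S$ is arbitrary, the assertion follows.

\smallskip

\noindent\textbf{Step 2.} We compare with stationary systems of other speeds, a technique familiar from \cite{BCS}. For $m<n$ and $\lambda>0$, let $(X_k^\lambda)_{m\le k\le n}$ solve \eqref{nn} for $m\le k<n$, with
\[
\dd X_n^\lambda=\dd B_n+\lambda\,\dd t,\qquad X_k^\lambda(0)=X_m(0)+\frac v\lambda\big(X_k(0)-X_m(0)\big).
\]
The initial spacings are the stationary ones for speed $\lambda$. By Proposition \ref{burke}, $X_m^\lambda-X_m(0)$ is a Brownian motion with drift $\lambda$. For $\lambda\ge v$, comparison shows that $X_n\le X_n^\lambda$ on $[0,T]$ implies $X_m\le X_m^\lambda$ on $[0,T]$. For $\lambda\le v$ the same holds with both inequalities reversed.

Take $n=m^2$ and $\lambda=\epsilon m$, and let $m\to\infty$. Then $\sup_{[0,T]}|X_n^\lambda|=O(m)$. By Step 1, with probability tending to one, $B_m\le X_m-X_m(0)\le X_m^\lambda-X_m(0)$ on $[0,T]$. The right side is at most $\epsilon mT+O(1)$. As $\epsilon>0$ is arbitrary, $X_m/m\to-\bar y$ uniformly on $[0,T]$.

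\smallskip

\noindent\textbf{Step 3.} Now fix $m$ and $0<\lambda_-<v<\lambda_+$, and let $n\to\infty$. Then $X_n^{\lambda_\pm}/n\to-\bar yv/\lambda_\pm$ uniformly on $[0,T]$. By Step 2, with probability tending to one,
\[
X_m^{\lambda_-}\le X_m\le X_m^{\lambda_+}\quad\text{on }[0,T].
\]
The two bounds depend only on $(X(0),B)$. They are always ordered, and their difference at time $t$ has mean $(\lambda_+-\lambda_-)t$. Any two solutions thus satisfy $\pp(|X_m(t)-\widetilde X_m(t)|>\epsilon)\le(\lambda_+-\lambda_-)t/\epsilon$. Letting $\lambda_\pm\to v$ proves (b).
\end{example}

\begin{example}[Forces unbounded in both directions]
Let $g$ be as in (c). We steer each particle by means of the next one, as in the backstepping method of control theory. For a continuous path $u$, let $\Phi_k(u)$ be the solution of $x=X_k(0)+B_k+\int_0^\cdot g(x-u)\,\dd t$. It exists globally, because $yg(y)<0$ for large $|y|$. The map $\Phi_k$ is non-anticipative and continuous for locally uniform convergence.

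Put $\psi_1=\psi$. Given a continuous adapted $\psi_n$ with $\psi_n(0)=X_n(0)$ and a constant $M>0$, let $\xi$ solve
\[
\xi=X_n(0)+B_n-\psi_n+\int_0^\cdot g\big(Y_n(0)+M\xi\big)\,\dd t,
\]
and put $\psi_{n+1}=\psi_n+\xi-Y_n(0)-M\xi$. Then $\psi_{n+1}(0)=X_{n+1}(0)$ and $\Phi_n(\psi_{n+1})=\psi_n+\xi$.

Moreover, $\xi\to0$ locally uniformly as $M\to\infty$. Indeed, suppose that $|\xi|$ passes from $\delta$ to $2\delta$ during $[s,t]$, staying at least $\delta$. Then the increment of $B_n-\psi_n$ over $[s,t]$ is at least $\delta+G_M(t-s)$ in absolute value, where $G_M\to\infty$ as $M\to\infty$. On a compact time interval this is impossible for large $M$.

Let $X_n^{(n)}=\psi_n$ and $X_k^{(n)}=\Phi_k(X_{k+1}^{(n)})$ for $k<n$. By continuity of the maps $\Phi_k$, we can choose $M=M_n$ successively so that
\[
\pp\Big(\max_{k\le n}\,\sup_{[0,T+n]}\big|X_k^{(n+1)}-X_k^{(n)}\big|>\epsilon2^{-n}\Big)\le\epsilon2^{-n},\qquad n\in\nn.
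\]
By the Borel--Cantelli lemma, each $X_k^{(n)}$ converges locally uniformly, almost surely, to an adapted process $X_k$, and $X_k=\Phi_k(X_{k+1})$. This is a strong solution with $\pp(\sup_{[0,T]}|X_1-\psi|>\epsilon)\le\epsilon$, which proves (c).
\end{example}

\begin{thebibliography}{99}

\bibitem{BCS} M. Bal\'azs, E. Cator, T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, \emph{Electron. J. Probab.} 11 (2006).

\bibitem{BBR1} S. Banerjee, A. Budhiraja, P. Rudzis, Strong existence, pathwise uniqueness and chains of collisions in infinite Brownian particle systems, arXiv:2501.07840.

\bibitem{BBR2} S. Banerjee, A. Budhiraja, P. Rudzis, Bi-infinite systems of singularly interacting Brownian particles and the KPZ equation, arXiv:2607.05671.

\bibitem{DFPR} G. Da Prato, F. Flandoli, E. Priola, M. R\"ockner, Strong uniqueness for stochastic evolution equations with unbounded measurable drift term, arXiv:1309.5506.

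\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).

\bibitem{DGP} J. Diehl, M. Gubinelli, N. Perkowski, The Kardar--Parisi--Zhang equation as scaling limit of weakly asymmetric interacting Brownian motions, \emph{Comm. Math. Phys.} 354 (2017).

\bibitem{FSW} P. L. Ferrari, H. Spohn, T. Weiss, Brownian motions with one-sided collisions: the stationary case, arXiv:1502.01468.

\bibitem{FPS} H. F\"ollmer, P. Protter, A. N. Shiryaev, Quadratic covariation and an extension of It\^o's formula, \emph{Bernoulli} 1 (1995).

\bibitem{GS} V. Gorin, M. Shkolnikov, Interacting particle systems at the edge of multilevel Dyson Brownian motions, arXiv:1409.2016.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020).

\bibitem{Ly} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998).

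\bibitem{MM} T. Matsuda, A. Mayorcas, Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion, arXiv:2312.06473.

\bibitem{OO} N. O'Connell, J. Ortmann, Product-form invariant measures for Brownian motion with drift satisfying a skew-symmetry type condition, \emph{ALEA} 11 (2014), 307--329.

\bibitem{OY} N. O'Connell, M. Yor, Brownian analogues of Burke's theorem, \emph{Stochastic Process. Appl.} 96 (2001).

\bibitem{OT} H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, arXiv:1412.8674.

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995).

\bibitem{Sh} M. Shkolnikov, A construction of infinite Brownian particle systems, arXiv:1504.06211.

\bibitem{Ve} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR Sb.} 39 (1981).

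\end{thebibliography}

\end{document}
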